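\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title{The computational threshold for sampling\\ independent sets in the discrete torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_{L,d}$ be the $d$-dimensional discrete torus of side $L$. We consider sampling from the hard-core measure with activity $\lambda$ on $T_{L,d}$, conditioned on a given set of vertices being vacant. Weitz's algorithm does this in polynomial time for $\lambda\le e/(2d)$, and a transfer matrix does it in time $\exp\{O(L^{d-1})\}$ for every $\lambda$.

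We show that both results are essentially best possible. If $d$ is large, $\lambda\ge(e+\varepsilon)/(2d)$ and $L$ is odd, then the problem is NP-hard, and under the randomized Exponential Time Hypothesis every algorithm for it needs time $\exp\{L^{d-1}/\log^{O(1)}L\}$. So the exponent $L^{d-1}$, familiar from slow mixing of local Markov chains, is here a barrier for all algorithms. In the same range of $\lambda$, sampling on induced subgraphs of $\Z^d$ or of even tori is \#BIS-hard. Thus the computational threshold of the lattice is asymptotically $e/(2d)$, the location of its phase transition.

The proof does not use long-range order in $\Z^d$. We show that a certain finite box is ordered near one of its points, couple copies of this box to simulate a low-temperature Ising model, and braid strips of that model around the torus.
\end{abstract}

\section{Introduction and statement of the results}

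For a finite graph $G$ and $\lambda>0$, the {\em hard-core measure} $\pi_{G,\lambda}$ gives each independent set $I$ of $G$ probability $\lambda^{|I|}/Z_G(\lambda)$, where $Z_G(\lambda)$ is the partition function. Let $T_{L,d}$ be the nearest-neighbour graph on $(\Z/L\Z)^d$. If we condition its hard-core measure on the states of some vertices, what remains is the hard-core measure of an induced subgraph, and every induced subgraph arises in this way. We ask how long it takes to sample from these measures.

For small $\lambda$ the answer is known. Weitz \cite{Weitz} gave polynomial-time counting and sampling algorithms for all graphs of maximum degree $2d$ when $\lambda<(2d-1)^{2d-1}/(2d-2)^{2d}$, and so whenever $\lambda\le e/(2d)$. For arbitrary $\lambda$, dynamic programming over cross-sections takes time $\exp\{O(L^{d-1})\}$.

For larger $\lambda$, local Markov chains do little better than this. Borgs {\em et al.}\ \cite{Borgs} proved that Glauber dynamics on the even torus needs time $\exp\{cL^{d-1}/\log^2L\}$ when $\lambda$ is sufficiently large. Galvin \cite{Galvin}, building on Galvin and Kahn \cite{GK}, showed that in high dimension $\lambda\ge Cd^{-1/4}\log^{3/4}d$ suffices. The cause is phase coexistence in $\Z^d$. Hadas and Peled \cite{HP} have since established coexistence for $\lambda>C(\log d)/d$, and Keevash \cite{Keevash} for
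\begin{equation}\label{range}
\lambda\ge\frac{e+\varepsilon}{2d},\qquad d\ge d_0(\varepsilon).
\end{equation}

Slow mixing rules out only one kind of algorithm. Indeed, Helmuth, Perkins and Regts \cite{HPR} sample efficiently at large $\lambda$ on even tori and on regions of $\Z^d$ with ordered boundary conditions. One might hope that the geometry of the lattice always offers a way around the bottleneck.

For general graphs of bounded degree there is no such way. Above Weitz's threshold the problem is NP-hard, by work of Sly \cite{Sly}, Sly and Sun \cite{SlySun} and Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}. On bipartite graphs, Cai {\em et al.}\ \cite{Cai} showed that it is as hard as \#BIS, the problem of approximately counting the independent sets of an arbitrary bipartite graph. These reductions use random expanders, which do not embed in a lattice of fixed dimension. The closest geometric result we know is that of Goldberg, Jerrum and McQuillan \cite{GJM}, who proved NP-hardness on planar graphs for $\lambda\ge312$.

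We prove hardness inside the torus throughout the range (\ref{range}). A {\em sampler} is a randomized algorithm which, given $L$ and an induced subgraph $G$ of $T_{L,d}$, returns a set whose law is within total variation distance $1/e$ of $\pi_{G,\lambda}$. The randomized Exponential Time Hypothesis (ETH) says that no randomized algorithm solves 3-SAT with $n$ variables in time $2^{o(n)}$. Throughout, $d$ and $\lambda$ are fixed.

\begin{thm}\label{thm-eth}
There is an absolute constant $C$, and for each $\varepsilon>0$ there is $d_0(\varepsilon)$, such that the following hold whenever $d$ and $\lambda$ satisfy (\ref{range}).
\begin{enumerate}
\item Unless ${\rm NP}={\rm RP}$, no sampler for odd $L$ runs in time polynomial in $L$.
\item Unless the randomized ETH fails, no sampler for odd $L$ runs in time
$$O\left(\exp\left\{\frac{L^{d-1}}{\log^CL}\right\}\right).$$
\end{enumerate}
\end{thm}

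By the two algorithms above, neither the constant $e$ nor the exponent $d-1$ can be improved. By self-reducibility \cite{SJ}, the same conclusions hold for approximating $Z_G(\lambda)$ within a factor of $2$. Lower bounds with this exponent are known for exact geometric optimization problems \cite{MS}. Here the activity is fixed and may be of order $1/d$, so that typical independent sets are far from maximum.

The parity of $L$ matters. Even tori are bipartite, and Liu and Yin \cite{LY} sample uniform independent sets of $n$-vertex bipartite graphs in time $\exp\{\widetilde O(n^{1/3})\}$. So the second part of Theorem \ref{thm-eth} has no analogue for even $L$. In that case we show that the lattice is as hard as any bipartite graph.

\begin{thm}\label{thm-bis}
For each $\varepsilon>0$ there is $d_0(\varepsilon)$ such that the following holds whenever $d$ and $\lambda$ satisfy (\ref{range}). Suppose that for finite induced subgraphs $G$ of $\Z^d$ one can sample from $\pi_{G,\lambda}$, with total variation error $\eta$, in time polynomial in $|G|$ and $1/\eta$. Then \#BIS has a fully polynomial randomized approximation scheme.
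\end{thm}

The graphs in the proof fit in boxes of polynomial side, so the same holds for even tori. Both theorems concern worst-case induced subgraphs. They assert nothing about sampling on the whole torus without conditioning.

Theorem \ref{thm-eth} comes from an unconditional statement, which says that one sample from the hard-core measure nearly solves a large instance of Max-Cut.

\begin{thm}\label{thm-main}
For all $\varepsilon,\alpha>0$ and $\Delta\ge1$ there is $d_0$ with the following property. If $d\ge d_0$ and $\lambda\ge(e+\varepsilon)/(2d)$, then there are $c,L_0>0$ such that, given an odd $L\ge L_0$ and a graph $\Sigma$ of maximum degree at most $\Delta$ on
$$n\le cL^{d-1}/\log L$$
vertices, one can construct in time polynomial in $L$ an induced subgraph $G$ of $T_{L,d}$ and a randomized polynomial-time map from independent sets of $G$ to cuts of $\Sigma$. Applied to a sample from $\pi_{G,\lambda}$, this map gives a cut of size more than $\operatorname{maxcut}(\Sigma)-\alpha n$ with probability at least $1-e^{-n}$.
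\end{thm}

To deduce Theorem \ref{thm-eth}, combine Dinur's quasilinear PCP theorem \cite{Dinur} with the reductions of Papadimitriou and Yannakakis \cite{PY}. They give absolute constants $\alpha,\Delta,C'$ and a polynomial-time reduction with the following property. A 3-CNF formula of size $N$ is mapped to an integer $c_*$ and a graph $\Sigma$ of maximum degree at most $\Delta$ on $n=O(N\log^{C'}N)$ vertices. The maximum cut is at least $c_*$ if the formula is satisfiable, and at most $c_*-\alpha n$ otherwise.

Apply Theorem \ref{thm-main} with the least admissible $L$, so that $L^{d-1}=O(n\log n)$. A few calls to a sampler then decide satisfiability with one-sided error. This proves the first part. With $C=C'+2$, the running time in the second part is $2^{o(N)}$, contrary to the randomized ETH by the sparsification lemma \cite{IPZ}.

\section{Overview of the proofs}

As in Sly's reduction, each vertex of $\Sigma$ is represented by the phase, even or odd, of a gadget. In a torus the gadgets must carry their phases over distance $L$, and nearly $L^{d-1}$ of them must pass through each cross-section. They are therefore long and thin, with a free boundary and many bends, and phase coexistence in $\Z^d$ does not tell us how they behave. Even a tiny bias towards one parity would accumulate along their length.

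We avoid long-range order in the lattice altogether. Our main lemma, Lemma \ref{lem-main}, says that near one point of a certain box $B$, whose size does not depend on $L$, the hard-core measure looks like one of two ordered states. This gives each copy of $B$ a sign. In high dimension a bounded neighbourhood of that point has room for very many connections to another copy. Together they produce an Ising coupling between the two signs that is as strong as we wish, with an error that is as small as we wish (Section \ref{sec-net}).

The errors need not be summable, but they are exactly invariant under a reflection that reverses the signs. A Peierls argument therefore shows that a planar strip of copies, of width about $\log L$, has one unbiased phase (Section \ref{sec-strip}).

Each copy of $B$ may use almost all $d$ directions. However, consecutive copies can be offset by one step in any of them. So the strips can be steered in all $d-1$ directions of the cross-section, which gives the exponent $d-1$ (Section \ref{sec-embed}). Each strip winds twice around the odd torus, and contact between the first turn of one strip and the second turn of another is antiferromagnetic. This encodes Max-Cut (Section \ref{sec-finish}).

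Theorem \ref{thm-bis} needs the weights of phase patterns up to a factor $1+o(1)$. We obtain these from a cluster expansion in Section \ref{sec-bis}. The main lemma is proved in Section \ref{sec-lemma}.

\section{Proof of Theorem \ref{thm-main}}

\subsection{The box and the main lemma}

Fix $\varepsilon>0$ and put $s=e+\varepsilon/4$. For a small activity $\nu$ let
$$m=\left\lceil\frac{\varepsilon}{4\nu}\right\rceil,\qquad k=\left\lceil\frac{e}{2\nu}\right\rceil,\qquad B=\{0,1\}^m\times\{1,\dots,k^2\}^k,$$
with nearest-neighbour adjacency. The maximum degree of $B$ is $\Delta_B=m+2k$, and $\nu\Delta_B\to s$ as $\nu\to0$. Unless we say otherwise, $o(1)$ refers to this limit.

Let $I$ have law $\pi_{B,\nu}$ and put $p=\nu/(1+\nu)$. Let $A_v$ be the indicator that no neighbour of $v$ is in $I$. Given $I$ on one parity class, the vertices $y$ of the other class are occupied independently, with probabilities $pA_y$. Hence
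$$U_v:=\E[A_v\mid I\mbox{ on the class of }v]=(1+\nu)^{-\sum_{y\sim v}A_y}.$$
Two vertices have at most two common neighbours. So under this conditioning, distinct variables $A_v$ from one class have covariance at most $2\nu$. For a set $X$ within one class and coefficients $c_v\in[0,1]$, it follows that
\begin{equation}\label{var}
\E\Big(\frac1{|X|}\sum_{v\in X}c_v(A_v-U_v)\Big)^2\le\frac1{|X|}+2\nu.
\end{equation}

Let $F(u)=e^{-su}$, and let $a$ and $b$ be the largest and smallest fixed points of $F\circ F$ in $[0,1]$.

\begin{lemma}\label{lem-main}
We have $a>b$. There is $x_0=x_0(\nu)$ such that, for adjacent vertices $v,v'$ of the cube $Q=\{0,1\}^m\times\{x_0\}$,
$$\E\,\dist\big((U_v,U_{v'}),\{(a,b),(b,a)\}\big)=o(1).$$
\end{lemma}

We identify $Q$ with $\{0,1\}^m$. Let $\Theta$ be $\{1,2,3\}$ or $\{4,5,6\}$. A {\em spin} $\omega$ consists of a sample from $\pi_{B,\nu}$ and an independent fair coin. Its {\em sign} $\sigma(\omega)$ is the sign of $U_0-U_{\one_\Theta}$, with ties decided by the coin. Let $\theta$ reflect the three coordinates in $\Theta$ and reverse the coin. Then $\theta$ preserves the law of $\omega$, and $\sigma(\theta\omega)=-\sigma(\omega)$.

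Put $u_+=a$ and $u_-=b$. Applying Lemma \ref{lem-main} along short paths gives
\begin{equation}\label{local}
\E\,\big|U_v-u_{(-1)^{|v|}\sigma}\big|=o(1)\qquad\mbox{uniformly for $v\in Q$ with $|v|\le8$,}
\end{equation}
where $|v|$ is the Hamming weight.

Constants are chosen in the following order. First we fix $J\ge10$ and $0<\delta\le1/2$, and put $K=2J/(a-b)^2$. Next we take $\nu_0<1$ small, and always assume $\nu\le\nu_0$. Last we choose $d_0$.

\subsection{Networks}\label{sec-net}

Put $q=\lceil K/\nu^3\rceil$. A {\em network} is a graph of maximum degree at most $4$, whose vertices and edges we call {\em nodes} and {\em links}, with the following data.
\begin{itemize}
\item Each node $z$ has a set $\Theta_z\in\{\{1,2,3\},\{4,5,6\}\}$. It carries a spin $\omega_z$, whose sign $\sigma_z$ and reflection $\theta_z$ are defined using $\Theta_z$.
\item Each link $f=zz'$ has two offsets $c_{f,z},c_{f,z'}\in Q$. Either both are $0$, and $f$ is {\em straight}, or they are $0$ and a unit vector $\be_j$ with $j\notin\Theta_z\cup\Theta_{z'}$, and $f$ is {\em sheared} in coordinate $j$. No node lies on two sheared links.
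\item Each link $f=zz'$ has a set $\Theta_f\in\{\Theta_z,\Theta_{z'}\}$ and a family $\cS_f$ of $q$ four-element subsets of $\{7,\dots,m\}$. These subsets avoid the coordinates of sheared links at $z$ and $z'$. Links sharing a node have disjoint families.
\end{itemize}
The families can always be chosen greedily, since $\binom{m-8}4\ge7q$ for small $\nu$. Call $f$ {\em regular} if $\Theta_z=\Theta_{z'}$.

The {\em terminals} of $f$ at $z$ are the $2q$ vertices
$$c_{f,z}+\one_S+\beta\one_{\Theta_f},\qquad S\in\cS_f,\quad\beta\in\{0,1\},$$
in the copy of $Q$ at $z$. Each terminal $v$ is paired with the terminal $v'$ at $z'$ having the same $S$ and $\beta$. The terminals at a node, over all its links, are distinct and pairwise non-adjacent. They lie at distance at least $4$ from $0$ and $\one_{\Theta_z}$, so their occupation does not affect $\sigma_z$.

The {\em network measure} is the law of independent spins reweighted by $\prod_fW_f$, where
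\begin{equation}\label{W}
W_f=\prod_{(v,v')}\big(1+\mu p^2A_v(\omega_z)A_{v'}(\omega_{z'})\big),\qquad\mu=\frac{\nu}{1-\nu},
\end{equation}
and the product is over paired terminals. In this subsection $\E$ refers to independent spins. Put $\epsilon_f=1$ for straight links and $\epsilon_f=-1$ for sheared links.

\begin{lemma}\label{lem-link}
We have $0\le\log W_f\le3K$ and
$$\log W_f=\tfrac12K(a+b)^2+J\epsilon_f\sigma_z\sigma_{z'}+\xi_f,$$
where $|\xi_f|\le3K$ and $\E|\xi_f|=o(1)$ uniformly over links. If $f$ is regular, then $W_f$ and $\xi_f$ are unchanged when both spins are reflected.
\end{lemma}

\pf The bound on $\log W_f$ holds because $q\mu p^2\to K$. Fix $\beta$. The $q$ corresponding terminals at either end lie in one parity class. Applying (\ref{var}) once to each of the two independent spins gives
$$\frac1q\sum A_vA_{v'}=\frac1q\sum U_vU_{v'}+o(1)\quad\mbox{in }L^1.$$
The two values of $\beta$ give opposite parities, and $(-1)^{|v|+|v'|}=\epsilon_f$. So by (\ref{local}), up to an error $o(1)$ in $L^1$, $\log W_f$ equals $K(a^2+b^2)$ when $\sigma_z\sigma_{z'}=\epsilon_f$ and $2Kab$ otherwise. This is the stated formula. For a regular link, reflecting both spins just exchanges the two values of $\beta$. \qed

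\medskip

For a set $\cF$ of links let $\Xi_\cF(\sigma)=\E[\prod_{f\in\cF}e^{\xi_f}\mid\sigma]$, where $\sigma=(\sigma_z)_z$. The network measure gives $\sigma$ probability proportional to
\begin{equation}\label{ising}
\exp\Big\{J\sum_{f=zz'}\epsilon_f\sigma_z\sigma_{z'}\Big\}\,\Xi_\cF(\sigma),
\end{equation}
with $\cF$ the set of all links.

\begin{lemma}\label{lem-compare}
If $\nu_0$ is small enough, then $|\log\Xi_{\cF\cup\{f\}}(\sigma)-\log\Xi_\cF(\sigma)|\le\delta$ for every network and all $\cF$, $f$ and $\sigma$.
\end{lemma}

\pf Assume $f\notin\cF$. The ratio of the two quantities is the mean of $e^{\xi_f}$ when the spins are conditioned on $\sigma$ and reweighted by $\prod_{f'\in\cF}e^{\xi_{f'}}$. At most six other links meet $f$. So, given all other spins, the pair at the ends of $f$ has density at most $4e^{36K}$ with respect to two independent spins. The ratio therefore differs from $1$ by at most $4e^{36K}\E|e^{\xi_f}-1|=o(1)$. \qed

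\medskip

We may reverse the sign convention at a node, which negates $\epsilon_f$ on the links at that node. Both lemmas remain valid.

\subsection{Strips}\label{sec-strip}

A {\em strip} of width $w$ is a network whose graph is an induced subgraph of $\Z^2$ with $M>w$ consecutive columns, each an interval of $w$ nodes. Consecutive columns occupy the same rows or differ by a shift of one row. Shifts are at least three columns apart and do not occur at either end. We require $w\ge\log M+10$, and sign conventions for which every $\epsilon_f$ is $1$.

At most $(w-2)/2$ nodes, each at the top or bottom of its column, are designated {\em ports}. Their columns are at least $4$ apart, and more than $w$ from every shift and from both ends.

Let $\PP_0$ be the law (\ref{ising}) on the signs of a strip, with $\cF$ the set of its regular links. It is invariant under $\sigma\mapsto-\sigma$.

Let $D$ be the set of links whose ends have different signs. A {\em contour} is a component of $D$, two links being adjacent if they lie on a common unit square. A contour meets every square in an even number of links, and the squares generate the cycle space. So each contour $\gamma$ is a cut, and $|\gamma|\ge2$.

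Call $\gamma$ {\em short} if $|\gamma|<w-2$, and {\em long} otherwise. Any two columns are joined by $w-2$ link-disjoint paths: keep a fixed height within the column, other than the top or bottom, using one vertical link after each shift. So if $\gamma$ is short, all columns containing no link of $\gamma$ lie on one side of it. We call the other side its {\em interior}. This lies within $|\gamma|$ consecutive columns. The interior of a long contour is the side that omits some fixed reference node.

Reversing the signs in the interior of each contour in turn produces a constant configuration. Its value $\tau\in\{\pm1\}$ is the {\em phase} of the strip. Let $X$ be the number of ports $z$ with $\sigma_z\ne\tau$. Then $X$ is a function of $D$, and by symmetry $\tau$ is uniform and independent of $D$.

\begin{lemma}\label{lem-strip}
Under $\PP_0$, a long contour exists with probability at most $e^{-w}$, and a given port is in the interior of some short contour with probability at most $1/4$. If there are $P$ ports, then $\E_0e^{2JX}\le e^{P+1}$.
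\end{lemma}

\pf Suppose that $\gamma_1,\dots,\gamma_i$ are distinct contours of $\sigma$. Their union is a cut $\Gamma$. Let $\sigma'$ be obtained by reversing the signs on a fixed side of $\Gamma$. Reflecting the spins on that side shows that $\Xi_{\cF\setminus\Gamma}(\sigma)=\Xi_{\cF\setminus\Gamma}(\sigma')$. By Lemma \ref{lem-compare}, $\PP_0(\sigma)\le e^{-(2J-2\delta)|\Gamma|}\PP_0(\sigma')$. Since $\sigma\mapsto\sigma'$ is injective,
\begin{equation}\label{peierls}
\PP_0(\gamma_1,\dots,\gamma_i\mbox{ are contours})\le\prod_je^{-(2J-1)|\gamma_j|}.
\end{equation}

Let $P(\gamma)$ be the number of ports in the interior of $\gamma$. Then $P(\gamma)\le|\gamma|/2$. For long contours this follows from the bound on the number of ports, and for short ones from $P(\gamma)\le\lceil|\gamma|/4\rceil$.

At most $(6e)^j$ possible contours of size $j$ contain a given link. Suppose a short contour of size $j$ has the port $z$ in its interior. Walk from $z$ along its column to the first link of the contour. Each row passed contains both an interior node and an exterior node, and hence a link of the contour. So the walk passes at most $j$ rows, and there are at most $j(6e)^j\le40^j$ such contours. As $J\ge10$ and $w\ge\log M+10$, we obtain
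$$\sum_{\gamma\ {\rm short},\ z\ {\rm interior}}e^{-(J-1)|\gamma|}\le\frac14,\qquad\sum_{\gamma\ {\rm long}}e^{-(J-1)|\gamma|}\le2Mw\sum_{j\ge w-2}(6e^{-8})^j\le e^{-w}.$$
The first two assertions follow from (\ref{peierls}).

For the third, note that $e^{2JX}\le\prod_\gamma\big(1+(e^{2JP(\gamma)}-1)\big)$, where the product is over the contours of $\sigma$. Expanding and using (\ref{peierls}) gives
$$\E_0e^{2JX}\le\exp\Big\{\sum_{\gamma:\,P(\gamma)\ge1}e^{-(J-1)|\gamma|}\Big\}\le e^{P+1}.$$
\qed

\subsection{Networks as induced subgraphs}\label{sec-embed}

\noindent{\bf The graph of a network.} Attaching a pendant path of length one to a vertex, and summing over that path, multiplies the activity of the vertex by $1/(1+\lambda)$. A path of length two multiplies it by $(1+\lambda)/(1+2\lambda)$.

If $\lambda\le\nu_0$, put $r=0$ and $\mu=\lambda$. Otherwise use one path of length one, and as few paths of length two as will bring the activity down to some $\mu\le\nu_0$. Then $\mu\ge\nu_0/2$, and the total number $r$ of paths is bounded in terms of $\nu_0$. To {\em damp} a vertex is to attach these $r$ paths to it.

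Put $\nu=\mu/(1+\mu)$, in agreement with (\ref{W}). If $r=0$, then $m+k\le d(e+\varepsilon/2)/(e+\varepsilon)+O_\varepsilon(1)$. Otherwise $m+k$ is bounded in terms of $\varepsilon$ and $\nu_0$. So we can choose $d_0$, independently of $\lambda$, to ensure
\begin{equation}\label{room}
m+k+2r+6\le d.
\end{equation}

Given a network, build a graph $G$ as follows. Take a copy of $B$ for each node. Join each pair of terminals through a new {\em connector} vertex, and attach a leaf to every other vertex of every copy. Then damp all vertices, including the connectors and leaves.

Write $\eta_v$ for the occupation indicator of $v$. Summing over a leaf at $v$ gives the factor $(1+\mu)^{1-\eta_v}$. Summing over a connector gives
$$1+\mu(1-\eta_v)(1-\eta_{v'})=(1+\mu)^{1-\eta_v-\eta_{v'}}(1+\mu\eta_v\eta_{v'}).$$
Thus under $\pi_{G,\lambda}$ the copies of $B$ have the product of the laws $\pi_{B,\nu}$, reweighted by $\prod(1+\mu\eta_v\eta_{v'})$. Under the product law, the terminals are conditionally independent given all other vertices, with means $pA_v$. Averaging over them turns the weight into $\prod_fW_f$. Therefore {\em the signs have the same law under $\pi_{G,\lambda}$ as under the network measure}, once we supply the coins.

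\medskip\noindent{\bf Gadgets and tokens.} Write points of $\Z^d$ or $T_{L,d}$ as $(i,y,x)$. We call $i$ the {\em time}, $y$ the {\em row}, and $x$, which has $d-2$ coordinates, the {\em fibre position}.

Given an induced subgraph of a lattice, we can attach a pendant path to every vertex and remain induced by using one new coordinate. Send the paths at even vertices in the positive direction and those at odd vertices in the negative direction. So $B$, with its leaves and damping, is an induced subgraph in the first $m+k+1+r$ fibre coordinates. We call it a {\em gadget}, and its {\em position} is that of the vertex $0\in Q$. When a vertex is used as a terminal, we delete its leaf and the paths on that leaf. Put $\rho=k^2+3$.

A {\em token} has a position $(y,x)$, with $y$ even, at each time $i=0,2,4,\dots$. In each step it either rests or makes a move, changing $y$ by $\pm2$ or $x$ by some $\pm\be_j$. Moves are at least three steps apart, and do not occur in the first or last step. At each time, any two tokens must satisfy
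\begin{equation}\label{clear}
|y-y'|\ge2w\quad\mbox{or}\quad\|x-x'\|_\infty\ge3\rho.
\end{equation}

At time $i$ the token lays down a column of $w$ gadgets, at positions $(i,y+2h,x)$ for $0\le h<w$. We link neighbours within a column, and gadgets in the same row of consecutive columns. Links across a move by $\pm\be_j$ are sheared, and all others are straight. If $j\le m$ the shear is in coordinate $j$. If $j>m$, we lay down both columns with fibre coordinates $j$ and $m$ interchanged, and the shear is in coordinate $m$ of $Q$. The non-zero offset belongs to the gadget with the smaller $x_j$.

When two tokens rest at $(y,x)$ and $(y+2w,x)$, we may also put a straight link, called a {\em junction}, from the top of one column to the bottom of the other.

With these conventions, paired terminals have the same fibre position and are at distance two. Put their connector midway between them. Damp the connectors of a link in $r$ fibre coordinates used by neither of its gadgets, never using coordinate $d-2$. This is possible by (\ref{room}).

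The resulting vertex set induces exactly $G$. Indeed, in the $(i,y)$-plane the gadgets lie over points with two even coordinates, and the connectors, with their paths, lie over points with exactly one. Unrelated pieces over the same or adjacent points are far apart in the fibre, by (\ref{clear}). The connectors of a link are pairwise non-adjacent, since its terminals are. Each is adjacent to just one vertex in each of its two gadgets, and its paths are adjacent to neither gadget.

\medskip\noindent{\bf Routing.} A {\em home} is a position $(y,x)\in2w\Z\times(6\rho\Z)^{d-2}$.

\begin{lemma}\label{lem-route}
Let $R\ge w\ge\rho$. Tokens at the homes in $[0,R]^{d-1}$ can be permuted arbitrarily in $2d-3$ stages of $O(R)$ steps each, without leaving $[0,4R]^{d-1}$. At most six stages contain moves in fibre coordinates $1,2,3$, and these contain no moves in coordinates $4,5,6$.
\end{lemma}

\pf A permutation of a product $Y_1\times Y_2$ is a composition of three permutations that change only the first, the second and the first coordinate respectively. This is a standard consequence of K\"onig's edge-colouring theorem (see \cite{ACG}). By induction, our permutation is a composition of $2d-3$ permutations, each along one coordinate, with each coordinate used at most twice. These are the stages.

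A line of $h$ homes can be permuted in $h$ rounds of disjoint adjacent transpositions, by odd-even transposition sort. To carry out a round, choose a fibre coordinate $j'\in\{7,8\}$ different from the coordinate of the stage. In every pair to be exchanged, the first token moves by $3\rho\,\be_{j'}$, the two tokens pass each other, and the first moves back by $3\rho\,\be_{j'}$. Done in unison over all pairs, this preserves (\ref{clear}). The number of steps in a round is at most a constant times the spacing of homes on the line, so a stage takes $O(R)$ steps. \qed

\medskip

We begin and end each stage with a few steps of rest. We take $\Theta_z=\{4,5,6\}$ in the (at most six) exceptional stages, and $\Theta_z=\{1,2,3\}$ elsewhere. All the requirements on a network are then met.

\subsection{Completing the proof}\label{sec-finish}

Put $J=\max\{10,(\Delta+3)/\alpha\}$ and $\delta=1/(200\Delta^2)$. For large odd $L$ let
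$$w=\lceil\log(L+1)\rceil+10,\qquad t=\left\lfloor\frac{w-2}{2\Delta}\right\rfloor\ge\frac{w}{4\Delta}.$$
Take $R=c'L$, with $c'>0$ small in terms of $d$ and $\Delta$. The number of homes in $[0,R]^{d-1}$ is of order $L^{d-1}/\log L$. So for small $c$ there is ample room for two tokens $v^0,v^1$ for each vertex $v$ of $\Sigma$.

Orient the edges of $\Sigma$ arbitrarily and split them into at most $2\Delta-1$ matchings. For each matching in turn, use Lemma \ref{lem-route} to place $u^0$ directly below $v^1$ for each of its edges $uv$. Then rest for $4w+4t$ steps, and in the middle of this rest join each such pair by $t$ junctions, four columns apart. Finally, send $v^0$ to the initial home of $v^1$ and $v^1$ to that of $v^0$, move all tokens by $-\be_{d-2}$, and rest until time $L-1$. There is enough time if $c'$ is small.

Now join the last column of $v^0$ to the first column of $v^1$ by straight links, using the identification of times $L$ and $0$. Paired terminals here have the form $(L-1,y,x-\be_{d-2})$ and $(0,y,x)$. We put their connector at $(0,y,x-\be_{d-2})$ and damp it as before. Modulo $6\rho$, the last fibre coordinate is $-1$ for all vertices at time $L-1$ and for these connectors and their paths. It is $0$ for all other vertices at times $0$ and $1$. So no unwanted edges arise, and we have an induced subgraph $G$ of $T_{L,d}$.

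Reverse the sign convention at each gadget whose fibre position has odd coordinate sum (computed in $\Z$). Then reverse it at all gadgets laid down by the tokens $v^1$. Now $\epsilon_f=-1$ on the junctions and $\epsilon_f=1$ on all other links. So $v^0$ and $v^1$ together form a strip with $L+1$ columns, whose ports are the ends of its at most $\Delta t$ junctions. Let $\tau_v$ be its phase. Our map returns the cut $\tau=(\tau_v)_v$, which is easily computed from the independent set and the coins.

We used at most $2\Delta$ permutations. Each changes $\Theta_z$ at most $12$ times along a token, so a strip has at most $48\Delta w$ irregular links. In total there are at most $200\Delta^2tn$ irregular links and junctions. By Lemma \ref{lem-compare}, removing them all from $\cF$ in (\ref{ising}) changes each weight by a factor between $e^{-tn}$ and $e^{tn}$. What remains is the product of the laws $\PP_0$ of the strips, reweighted by
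$$\exp\Big\{-J\sum_{{\rm junctions}\ zz'}\sigma_z\sigma_{z'}\Big\}.$$

Let $X$ now be the total number of ports that disagree with the phase of their strip. The last sum differs from
$$t\sum_{uv\in E(\Sigma)}\tau_u\tau_v=t|E(\Sigma)|-2t\cut(\tau)$$
by at most $2X$. Under the product law, $\tau$ is uniform and independent of $X$. Lemma \ref{lem-strip} and Jensen's inequality give
$$e^{-(\Delta t+1)n}\le\E_0e^{-2JX}\le\E_0e^{2JX}\le e^{(\Delta t+1)n}.$$
Hence under $\pi_{G,\lambda}$ the probability of $\tau$ is proportional to $\exp\{2Jt\cut(\tau)+\mathrm{err}(\tau)\}$, where $|\mathrm{err}(\tau)|\le(\Delta+2)tn$. The probability that $\cut(\tau)\le\operatorname{maxcut}(\Sigma)-\alpha n$ is therefore at most
$$2^n\exp\{-2Jt\alpha n+2(\Delta+2)tn\}\le2^ne^{-2tn}\le e^{-n}.$$
This proves Theorem \ref{thm-main}. \qed

\section{Proof of Theorem \ref{thm-bis}}\label{sec-bis}

We work in $\Z^d$, with $J$ a large absolute constant and $\delta=1/2$.

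\subsection{The construction}

Let $\Sigma$ be a bipartite graph with sides $V_1,V_2$ and $n$ vertices. By adding isolated vertices we may assume that $n$ is large. We encode its independent sets by a ferromagnet with fields of both signs, in the spirit of \cite{GJ}.

A field is made as follows. At a port, choose $\lceil K/\nu\rceil$ four-element subsets $S$ of $\{7,\dots,m\}$ not used by its links, and delete the vertices $\one_S$ together with their leaves and paths. Averaging as in Section \ref{sec-embed}, this multiplies the network measure by $V=\prod_S(1-pA_{\one_S})$. By (\ref{var}) and (\ref{local}),
\begin{equation}\label{field}
-3K\le\log V\le0,\qquad\E|\log V+Ku_\sigma|=o(1).
\end{equation}
We call this a {\em negative mark}. Using $\one_S+\one_\Theta$ instead gives a {\em positive mark}, with $u_{-\sigma}$ in place of $u_\sigma$.

Take one token for each vertex of $\Sigma$ and two more, $g_+$ and $g_-$. For each edge $v_1v_2$, with $v_i\in V_i$, we put $3n$ junctions between each of the pairs
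\begin{equation}\label{pairs}
(v_1,v_2),\qquad(v_1,g_-),\qquad(v_2,g_+).
\end{equation}
Let $N_0$ be the total number of junctions. Give $g_+$ a total of $\lceil8KN_0\rceil+6n$ positive marks, and $g_-$ as many negative marks. Let $N_1$ be the total number of junctions and marks, and set $w=N_1^2$ and $\Lambda=w^4$.

Place the tokens at homes with $x=0$. We permute them only along $y$, sidestepping in coordinate $7$, so that $\Theta_z=\{1,2,3\}$ everywhere and every link is regular. Make the junctions and marks one at a time, each in the middle of its own rest of $2\Lambda$ steps. In all rests of a given kind (junction, positive mark or negative mark), use one fixed pattern of families $\cS_f$, and extend greedily elsewhere. Reverse the sign convention at fibre positions of odd sum; this does not affect the rests.

Each token now lays down a strip. The resulting induced subgraph $G$ of $\Z^d$ is constructed in time polynomial in $n$.

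\subsection{The ports are nearly independent}

Consider one strip under its own network measure, without junctions or marks. Its signs have law $\PP_0$. For a port $z$, let $\varphi_z=(-1)^h$, where $h$ is the number of short contours with $z$ in their interior. Let $\hat\omega_z$ be whichever of $\omega_z$ and $\theta\omega_z$ has sign $\varphi_z$.

The variable $\hat\omega_z$ depends only on the spins within $w$ columns of $z$. It is unchanged when all spins are reflected, so $(\hat\omega_z)_z$ is independent of the phase $\tau$. If there is no long contour, then $\omega_z=\hat\omega_z$ when $\tau=1$, and $\omega_z=\theta\hat\omega_z$ when $\tau=-1$.

There are four types of port: the lower and upper ends of a junction, and the two kinds of mark. For each type, fix one port of that type in the construction. For every port $z$ of the same type, let $\psi_z$ be the law of $\hat\omega$ at that fixed port.

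\begin{lemma}\label{lem-indep}
On each strip, the law of $(\hat\omega_z)_z$ is within $e^{-w}$ of $\prod_z\psi_z$ in total variation.
\end{lemma}

\pf Say that two links {\em touch} if they share a node or a square. Each link touches at most eight others, and connectedness will refer to this relation. Put $g_f=e^{\xi_f}-1$ and expand $\prod_f(1+g_f)$. Up to a constant factor, the partition function of the strip is
$$\sum_{(D,\cF)}\zeta(D,\cF),\qquad\zeta(D,\cF)=e^{-2J|D|}\,\E\Big[\prod_{f\in\cF}g_f\Bigm|\sigma\Big].$$
Here $D$ meets every square evenly, $\cF$ is any set of links, and $\sigma$ is either configuration with disagreement set $D$. By independence and reflection symmetry, $\zeta$ factorizes over the components of $D\cup\cF$. We call a pair with $D\cup\cF$ connected a polymer.

Any $\cF$ contains a matching of size at least $|\cF|/7$. Hence
\begin{equation}\label{weight}
e^{-2J|D|}\,\E\Big[\prod_{f\in\cF}|g_f|\Bigm|\sigma\Big]\le e^{-2J|D|}e^{3K|\cF|}\big(4\max_f\E|g_f|\big)^{|\cF|/7}\le e^{-2J|D\cup\cF|}
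\end{equation}
for small $\nu_0$. For large $J$ the Koteck\'y--Preiss theorem \cite{KP} now gives numbers $\phi(C)$, indexed by connected sets $C$ of links, with three properties. The partition function of the polymers inside any set of links is $\exp\sum\phi(C)$, summed over the $C$ inside that set. Each $\phi(C)$ depends only on the polymer weights inside $C$. Finally, $\sum_{C\ni f}|\phi(C)|e^{|C|}\le1$ for every link $f$.

Prescribe the values of $\hat\omega_z$ at some of the ports, and let $\chi$ be the indicator of this event. Let $R_z$ be the set of links within $w$ columns of $z$, and let $R$ be the union of $R_z$ over the prescribed ports. Then $|R|=O(w^3)$. Expanding as before, the probability of the event is
\begin{equation}\label{expansion}
\sum_Y\zeta_\chi(Y)\exp\Big\{-\sum_C\phi(C)\Big\}.
\end{equation}
Here $Y$ runs over pairs $(D,\cF)$ all of whose components meet or touch $R$, and $\zeta_\chi$ is $\zeta$ with $\chi$ inserted in the expectation. The inner sum is over the sets $C$ that meet or touch $R\cup D\cup\cF$.

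Write $|Y|=|D\cup\cF|$. By (\ref{weight}), $|\zeta_\chi(Y)|\le e^{-2J|Y|}$. The inner sum is at most $9(|R|+|Y|)$ in absolute value, and its terms with $|C|>\Lambda/4$ contribute at most $e^{-\Lambda/4}$ times this bound. Counting connected sets gives $\sum_Ye^{-(2J-30)|Y|}\le e^{9|R|}$ for large $J$. So we change (\ref{expansion}) by at most $e^{O(|R|)-\Lambda/4}$ if we keep only the $C$ with $|C|\le\Lambda/4$, and only the $Y$ whose components attached to each $R_z$ have total size at most $\Lambda/4$.

The truncated expression is a product with one factor for each prescribed port. That factor involves only links within $\Lambda$ columns of the port, so it depends only on the type of the port and the prescribed value. Applying the same estimate to the fixed port of that type, the factor is within $e^{O(w^3)-\Lambda/4}$ of the corresponding value of $\psi_z$. There are $e^{O(w)}$ ways to prescribe all the ports of the strip, and $\Lambda=w^4$. The lemma follows. \qed

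\subsection{The law of the phases}

Put $\theta^{+}={\rm id}$ and $\theta^{-}=\theta$. For a junction $zz'$, let $\widehat W(\tau,\tau')$ be the mean of $W_{zz'}(\theta^\tau\omega,\theta^{\tau'}\omega')$ when $(\omega,\omega')$ has law $\psi_z\times\psi_{z'}$. This function is the same for all junctions. By reflection symmetry it depends only on $\tau\tau'$, and we write it $\widehat W(\tau\tau')$. For a mark at $z$, let $\widehat V(\tau)$ be the mean of $V(\theta^\tau\omega)$ under $\psi_z$.

By Lemma \ref{lem-strip}, the sign has mean at least $1/2$ under each $\psi_z$. Each $\psi_z$ also has density $e^{O(K)}$ with respect to the law of a single spin. So Lemma \ref{lem-link} gives, for small $\nu_0$,
$$e^{3K}\ge\frac{\widehat W(1)}{\widehat W(-1)}\ge\frac{4+\tanh J}{4-\tanh J}-o(1)\ge\frac32.$$
In the same way, (\ref{field}) and $K(a-b)/2\ge J$ show that each mark favours its own sign by a factor of at least $3/2$.

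The product of the weights of all junctions and marks lies between $e^{-3KN_1}$ and $e^{3KN_1}$. The errors in Lemmas \ref{lem-strip} and \ref{lem-indep} are at most $e^{-N_1^2}$ for each strip. So, up to a factor $1+O(e^{-n})$, the probability under $\pi_{G,\lambda}$ of a pattern of phases is proportional to
$$\prod_{\rm junctions}\widehat W(\tau_u\tau_v)\prod_{\rm marks}\widehat V(\tau_{g_\pm}).$$

Since $(3/2)^{8K}\ge e^{3K}$, the marks force $\tau_{g_+}=1$ and $\tau_{g_-}=-1$, except with probability $O((3/2)^{-6n})$. Given these values, consider an edge $v_1v_2$. All three pairs in (\ref{pairs}) disagree if $(\tau_{v_1},\tau_{v_2})=(1,-1)$, and exactly one disagrees otherwise. Let
$$I(\tau)=\{v\in V_1:\tau_v=1\}\cup\{v\in V_2:\tau_v=-1\}.$$
All patterns for which $I(\tau)$ is independent have the same weight. Each of the at most $2^n$ other patterns has weight smaller by a factor of at least $(3/2)^{6n}$. Thus $I(\tau)$ is within $O(e^{-n})$ of a uniformly random independent set of $\Sigma$.

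A sampler as in the theorem therefore gives an almost uniform sampler for independent sets of all bipartite graphs. This class is self-reducible, so \cite{JVV} gives a fully polynomial randomized approximation scheme for \#BIS. \qed

\section{Proof of Lemma \ref{lem-main}}\label{sec-lemma}

The plan follows the interpolation argument of Sly and Sun \cite{SlySun} for locally tree-like graphs. We show that the ordered states maximize the density, and that a lower bound on the partition function forces this maximum to be attained. The variables $A_v,U_v$ and the trial measure below also appear in Keevash's proof \cite{Keevash}.

\subsection{The limiting equations}

For the moment let $s>0$ be arbitrary, with $F$, $a$ and $b$ defined as before. Since $F$ is decreasing, it exchanges $a$ and $b$, and the intervals $F^j([0,1])$ decrease to $[b,a]$. Put
$$\Psi_s(u)=\tfrac12\big(u(1-\log u)+e^{-su}\big),\qquad\Phi(s)=s\max_{0\le u\le1}\Psi_s(u),\qquad\bar u(s)=\frac{a+b}2.$$

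The function $h(u)=2\Psi_s'(u)=-\log u-se^{-su}$ vanishes exactly at the fixed points of $F\circ F$. It is positive near $0$ and negative at $1$. Its derivative has the sign of $s^2ue^{-su}-1$. So $h$ has one zero if $s\le e$, and at most three zeros in any case.

If $s>e$, the fixed point $u_*$ of $F$ satisfies $su_*>1$, and so $h'(u_*)>0$. There are then exactly three zeros $b<u_*<a$, and $u_*$ is a local minimum of $\Psi_s$. This proves the first assertion of the lemma.

For every $s$, it follows that each maximizer $u$ of $\Psi_s$ is $a$ or $b$. At such a point $-\log u=sF(u)$, and therefore
$$\frac{\partial}{\partial s}\big(s\Psi_s(u)\big)=\tfrac12\big(u+F(u)\big)=\bar u(s).$$
By the envelope theorem, $\Phi$ is differentiable with $\Phi'=\bar u$. Also $\Phi(0+)=0$.

\subsection{An upper bound on the density}

Return to $s=e+\varepsilon/4$. For $v$ of degree $\Delta_B$, let $\overline U_v$ be the average of $U_y$ over the neighbours $y$ of $v$. The definition of $U_v$ and (\ref{var}) give, uniformly in $v$,
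\begin{equation}\label{mf}
\E\,|\log U_v+s\overline U_v|=o(1).
\end{equation}
All $U_v$ lie in $[e^{-s-1},1]$.

The function $F$ is Lipschitz and the distance to an interval is convex. So induction on $j$, using (\ref{mf}), shows that $\E\dist(U_v,F^j([0,1]))=o(1)$ for each fixed $j$. This holds uniformly over $v$ at distance at least $j$ from all vertices of degree below $\Delta_B$, and all but a fraction $O(j/k)$ of the vertices are of this kind.

From now on let $v$ be uniform in $B$, and let $y$ be a uniform neighbour of $v$. The law of $y$ is within $o(1)$ of uniform. Letting $j\to\infty$ above, and averaging (\ref{mf}), we get
\begin{equation}\label{interval}
\E\dist(U_v,[b,a])=o(1),\qquad\E\log U_v=-s\,\E U_v+o(1).
\end{equation}

The function $\chi(u)=\log u-su+s(a+b)$ is strictly concave. It vanishes at $a$ and $b$, because $\log a=-sb$ and $\log b=-sa$. So it is non-negative on $[b,a]$, and (\ref{interval}) gives
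\begin{equation}\label{chord}
-o(1)\le\E\chi(U_v)=2s\big(\bar u(s)-\E U_v\big)+o(1).
\end{equation}
Since $\E|I|=p|B|\,\E U_v$, it follows that $\limsup\E|I|/(\nu|B|)\le\bar u(s)$.

This argument did not use $s>e$. On the same box at activity $\beta\nu$, with $0<\beta\le1$ fixed, it gives $\limsup\E|I|/(\beta\nu|B|)\le\bar u(\beta s)$. The derivative of $\log Z_B(\beta\nu)$ in $\log\beta$ is the corresponding $\E|I|$. So by Fatou's lemma for bounded functions,
\begin{equation}\label{upper}
\limsup\frac{\log Z_B(\beta\nu)}{\nu|B|}\le\int_0^\beta\bar u(\beta's)\,d\beta'=\frac{\Phi(\beta s)}s.
\end{equation}

\subsection{The bound is attained}

Fix $u\in(0,1]$. Occupy the even vertices of $B$ independently with probability $\nu u$. Then occupy the odd vertices having no occupied neighbour independently with probability $p$. With $H$ the binary entropy in natural logarithms, the Gibbs variational principle gives
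$$\log Z_B(\nu)\ge\frac{|B|}2\Big(H(\nu u)+\nu u\log\nu+(1-\nu u)^{\Delta_B}\log(1+\nu)\Big)=\nu|B|\big(\Psi_s(u)+o(1)\big).$$
So $\liminf\log Z_B(\nu)/(\nu|B|)\ge\Phi(s)/s$.

Now $\log Z_B$ is convex in the logarithm of the activity. Together with (\ref{upper}), this shows that at activity $\nu$, for every $\beta<1$,
$$\liminf\frac{\E|I|}{\nu|B|}\ge\frac{\Phi(s)-\Phi(\beta s)}{s\log(1/\beta)}.$$
The right side tends to $\bar u(s)$ as $\beta\to1$. Hence $\E U_v\to\bar u(s)$, and $\E\chi(U_v)\to0$ by (\ref{chord}). Since $\chi$ is positive on $(b,a)$, the first part of (\ref{interval}) now gives
$$\E\dist(U_v,\{a,b\})=o(1).$$

Let $u^*(v)$ be the member of $\{a,b\}$ farther from $U_v$. By (\ref{mf}), $\E|\overline U_v-u^*(v)|=o(1)$. The number $u^*(v)$ is an endpoint of $[b,a]$, and so
$$\E|U_y-u^*(v)|\le\E|\overline U_v-u^*(v)|+2\,\E\dist(U_y,[b,a])=o(1).$$
Thus the conclusion of the lemma holds on average for the random edge $vy$.

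With probability at least $m/\Delta_B$, which is bounded away from zero, this edge lies in one of the cubes $\{0,1\}^m\times\{x\}$. So the conclusion holds on average over the edges of the cube at some $x=x_0$. The automorphisms of $\{0,1\}^m$ extend to $B$ and act transitively on the oriented edges of that cube. The conclusion therefore holds for each of these edges. \qed

\end{document}
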